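\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\src}[1]{#1^{\mathtt{s}}}
\newcommand{\tgt}[1]{#1^{\mathtt{t}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lmt}{\operatorname{lim}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\Rooms}{\mathcal{R}}

\begin{document}
\title{Token sliding is PSPACE-complete\\ on maximal outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Token Sliding}, tokens occupy an independent set of a graph and move
along edges, one at a time, without ever becoming adjacent. The task is to decide
whether they can reach a second given independent set. The problem is solvable in
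linear time on trees, and so is its directed variant on oriented trees. Bartier,
Bousquet, and Mouawad asked whether it is solvable in polynomial time on
outerplanar graphs, or at least on triangulated ones.

We settle both questions by proving that \textsc{Token Sliding} is PSPACE-complete
on maximal outerplanar graphs, that is, on triangulations of a convex polygon, even
if their pathwidth is bounded by a constant. In particular, on chordal graphs the
complexity jumps from linear time to PSPACE-complete as soon as triangles are
allowed. The reduction stores information in the numbers of tokens on long paths.
Distant gadgets communicate through one conserved quantity, the total amount of
free space, and through the direction in which this space is carried around a ring.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether two solutions of a combinatorial problem are
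linked by a sequence of small changes, each of which results in a solution again.
For independent sets, viewed as placements of tokens, two standard kinds of change
are a \emph{jump} of a token to an arbitrary vertex~\cite{KMM12} and a
\emph{slide} of a token along an edge~\cite{HD05}. The resulting problems,
\textsc{Token Jumping} and \textsc{Token Sliding}, are
PSPACE-complete~\cite{HD05,IDH11,KMM12}.

Sliding is nontrivial even on trees. Demaine et al.~\cite{DDF15} solved that case in
linear time. Ito et al.~\cite{IIK22} introduced \textsc{Directed Token Sliding}, in
which tokens must follow the directions of arcs, and solved it in linear time on
oriented trees. On the other hand, Wrochna~\cite{Wro18} proved that \textsc{Token
Sliding} is PSPACE-complete on graphs whose treewidth is at most some unspecified
constant. How far beyond trees can the algorithms go? The natural test case is the
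class of outerplanar graphs. Bartier, Bousquet, and Mouawad~\cite{BBM23} asked for a
polynomial-time algorithm on this class, or on the subclass of triangulated (maximal)
outerplanar graphs. Such an algorithm has even been conjectured to exist for all
graphs of treewidth two (\cite[Conjecture~68]{Bou24}, as recorded in~\cite{AHMS26}).

In this paper, we show that \textsc{Token Sliding} is PSPACE-complete already on
maximal outerplanar graphs of bounded pathwidth (Theorem~\ref{thm:main}). Unless
$\mathrm{P}=\mathrm{PSPACE}$, both questions therefore have negative answers, and the
conjecture fails for sliding. Maximal outerplanar graphs are chordal and have clique
number three, so the theorem also determines the complexity on chordal graphs for
every bound on the clique number. For the directed problem it yields
PSPACE-completeness on orientations of chordal graphs of treewidth five.

The obstacle to a reduction is that a maximal outerplanar graph is separated by the
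two ends of any inner edge, which leaves no room for wires between gadgets. We let
the gadgets communicate through a single number instead. The proof has three steps.
\begin{enumerate}
\item We prove that a variant of subset sum reconfiguration with unary weights is
PSPACE-hard. In this variant, an item can be added or removed only while the current
sum lies in a window that depends on the item.
\item We simulate this problem by an agent who walks on a ring and has a limited
budget for opening doors. A budget gives only one-sided tests. However, each item is
stored so that its presence \emph{raises} the least possible cost after a clockwise
lap and \emph{lowers} it after a counterclockwise lap. The two directions test the
two ends of a window.
\item We simulate the agent and the budget by missing tokens on long paths. To
triangulate the ring, we draw all long chords from one door. This door is so expensive
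that the agent can do nothing else while it is open, which makes the chords useless.
\end{enumerate}

\paragraph*{Related work}
The closest earlier result is due to Abbas, Hamieh, Mouawad, and Slim~\cite{AHMS26},
who proved NP-hardness at treewidth four for both sliding and jumping. Van der
Zanden~\cite{vdZ15} proved PSPACE-completeness on planar graphs of maximum degree
three and bounded bandwidth. Banerjee, Engels, and Hoang~\cite{BEH24} transferred
Wrochna's theorem to oriented graphs. Among chordal graphs, \textsc{Token Sliding} is
polynomial-time solvable on interval graphs~\cite{BB17} and block graphs~\cite{FP24},
and PSPACE-complete on split graphs~\cite{BKL21}, where the cliques are large. On
planar graphs it is fixed-parameter tractable in the number of tokens~\cite{BBM23}.

Our theorem is specific to sliding, since any two independent sets of equal size in
a chordal graph are connected by jumps~\cite{KMM12}. We do not determine the
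complexity of \textsc{Token Jumping} on general outerplanar graphs, or that of
\textsc{Directed Token Sliding} on oriented outerplanar graphs.

Several ingredients have precedents. Ito and Demaine~\cite{ID14} studied subset sum
reconfiguration with one common window. Cardinal et al.~\cite{CDE18} proved strong
PSPACE-completeness for a version in which the sum is fixed and up to three items
change at once. The network in Section~\ref{sec:window} and the two-door rooms in
Section~\ref{sec:main} are modelled on the toggles of Demaine, Grosof, Lynch, and
Rudoy~\cite{DGLR18}. Networks whose connections are themselves toggles appear
in~\cite{ADG21}. A vertex that tests a count by being adjacent to a long stretch of a
gadget is also used in~\cite{AHMS26}, as is the net number of turns around a cycle.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For weights $a_1,\dots,a_n$ and $X\subseteq[n]$, let
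$a(X)=\sum_{i\in X}a_i$.

\subsection{Graph notation}
Graphs are simple, and undirected unless stated otherwise. The closed neighborhood
of a vertex $v$ is $N[v]$. A graph on at least three vertices is \emph{maximal
outerplanar} if it can be drawn in the plane so that the outer face is bounded by a
cycle through all vertices and every inner face is a triangle. The edges of this cycle
are the \emph{boundary edges}. Such a graph is chordal and has treewidth two. A digraph
is \emph{oriented} if it has no two opposite arcs.

\subsection{Definition of \textsc{Token Sliding}}
Two independent sets $I,I'$ of a graph $G$ differ by a \emph{jump} if
$I\setminus I'=\{u\}$ and $I'\setminus I=\{v\}$ for some vertices $u,v$. The jump is a
\emph{slide} if $uv\in E(G)$.

\begin{description}
\item[Problem] \textsc{Token Sliding}
\item[Instance] A graph $G$ and independent sets $\src I,\tgt I$ of the same size.
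\item[Question] Does some sequence of slides lead from $\src I$ to $\tgt I$?
\end{description}

\textsc{Token Jumping} is defined in the same way with jumps. In \textsc{Directed
Token Sliding}, the graph is directed, independence refers to the underlying graph,
and a slide from $u$ to $v$ requires the arc $(u,v)$. All three problems are in PSPACE
by Savitch's theorem. Our reduction starts from the following known result.

\begin{theorem}[\cite{IDH11,KMM12}]\label{thm:tj}
\textsc{Token Jumping} is PSPACE-complete.
\end{theorem}

\section{Hardness of subset sum reconfiguration with windows}\label{sec:window}

In this section, we show that one polynomially bounded number is enough to coordinate
a PSPACE computation.

\begin{description}
\item[Problem] \textsc{Window Reconfiguration}
\item[Instance] For each \emph{item} $i\in[n]$, a weight $a_i\ge1$ and bounds
$\ell_i,u_i$, all integers written in unary; and two sets $\src X,\tgt X\subseteq[n]$.
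\item[Question] Does some sequence of steps lead from $\src X$ to $\tgt X$? A
\emph{step} adds or removes one item $i$, and requires that the total weights before
and after it both lie in the \emph{window} $[\ell_i,u_i]$.
\end{description}

\begin{theorem}\label{thm:window}
\textsc{Window Reconfiguration} is PSPACE-hard.
\end{theorem}

\begin{proof}
Let $(G,\src I,\tgt I)$ be an instance of \textsc{Token Jumping} with $k$ tokens. We
build a digraph $\Theta$ with labelled arcs. The labels will be the items.

The underlying graph of $\Theta$ consists of two \emph{terminals} $\bot,\top$ and
internally disjoint $\bot$--$\top$ paths $Q_v$, one for each $v\in V(G)$. If $v$ has
neighbors $w_1,\dots,w_d$, then $Q_v$ has $4d+3$ edges. Counting from $\bot$, its
even-numbered edges have the labels
\[
  w_1,\;w_1,\;w_2,\;w_2,\;\dots,\;w_d,\;w_d,\;v.
\]
The second edge labelled $w_j$ points toward $\bot$, for each $j$. The other
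even-numbered edges point toward $\top$. Each odd-numbered edge is \emph{private}: it
has a label of its own, with which we identify it.

Every nonterminal vertex is an end of exactly one arc with a label in $V(G)$. Hence we
can choose a bijection $\varphi\colon V(\Theta)\to[\,|V(\Theta)|\,]$ such that, for
each $v\in V(G)$, the tails of the arcs labelled $v$ receive consecutive numbers, and
their heads receive the next numbers in the same order. Orient each private edge
toward its end with the larger number. Now, for every item $i$, the numbers of the
tails of the arcs labelled $i$ form an interval $[\alpha_i,\alpha'_i]$, and $\varphi$
increases by the same positive amount along all these arcs. Let $a_i$ be that amount.

For an independent set $I$ of $G$, let $X(I)$ consist of
\begin{itemize}
\item the elements of $I$,
\item for each $v\in I$, the private arcs of $Q_v$ that point toward $\top$, and
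\item for each $v\notin I$, the private arcs of $Q_v$ that point toward $\bot$.
\end{itemize}
Set $\src X=X(\src I)$, $\tgt X=X(\tgt I)$, and $\tau=a(\src X)-\varphi(\top)$. The
window of item $i$ is $[\tau+\alpha_i,\ \tau+\alpha'_i+a_i]$. All numbers are
polynomially bounded.

Say that a set $X$ is \emph{at} the vertex $z$ of $\Theta$ if $a(X)=\tau+\varphi(z)$.
In that case, an absent item $i$ can be added exactly when $z$ is the tail of an arc
labelled $i$, and the new set is at the head of this arc. Similarly, a present item
$i$ can be removed exactly when $z$ is the head of such an arc, and the new set is at
its tail. A sequence of steps from $\src X$ thus traces a walk in $\Theta$ from $\top$.

Between two consecutive visits to terminals, the walk stays on one path $Q_v$. During
this time the set is determined by the position on $Q_v$, because every traversal of
an arc changes the membership of its label. So either the walk returns to the same
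terminal with the same set, or it can be replaced by a direct traversal of $Q_v$.

Suppose that $X(J)$ is at $\bot$. A direct traversal of $Q_v$ adds and then removes
each neighbor of $v$, and later adds $v$. It therefore requires $N[v]\cap J=\emptyset$.
This condition also suffices, by the choice of the private arcs in $X(J)$, and the
result is $X(J\cup\{v\})$. Likewise, if $X(I)$ is at $\top$, then $Q_v$ can be
traversed exactly when $v\in I$, and the result is $X(I\setminus\{v\})$. Consequently,
the reachable sets at $\top$ are exactly the sets $X(I)$ for which $I$ is reachable
from $\src I$ by jumps.

Finally, summing along $Q_v$ shows that inserting $v$ into $I$ changes $a(X(I))$ by
$\varphi(\top)-\varphi(\bot)$. Hence $a(X(I))$ depends only on $|I|$, and $\tgt X$ is
at $\top$. The two instances are equivalent, and Theorem~\ref{thm:tj} completes the
proof.
\end{proof}

\section{Hardness for maximal outerplanar graphs}\label{sec:main}

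We now prove the main result.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that \textsc{Token Sliding} is PSPACE-complete on maximal
outerplanar graphs of pathwidth at most $c$.
\end{theorem}

Fix an instance of \textsc{Window Reconfiguration} with $n\ge1$ items, and let
$A=a([n])$. Replacing each bound by the nearest integer in $[0,A]$ does not change
which steps are possible. After this replacement and a renumbering, we have
\[
  A\ge\ell_1\ge\ell_2\ge\dots\ge\ell_n\ge0
  \qquad\text{and}\qquad 0\le u_i\le A\quad(i\in[n]).
\]
In Sections~\ref{sec:ring}--\ref{sec:sound}, we turn this instance into an equivalent
puzzle for one agent. In Sections~\ref{sec:graph} and~\ref{sec:tokens}, we implement
the puzzle with tokens.

\subsection{A ring of rooms and doors}\label{sec:ring}

A \emph{latch system} consists of a bipartite graph $F$ whose two sides are called
\emph{rooms} and \emph{doors}, a set $\Lambda\subseteq E(F)$ of \emph{latches}, and
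two positive integers for each latch $\lambda$: its \emph{price} $\pr(\lambda)$ and
its \emph{limit} $\lmt(\lambda)$. The price of a set of latches is the sum of their
prices. A \emph{state} is a pair $(\rho,\Pi)$, where $\rho$ is the room containing the
\emph{agent} and $\Pi\subseteq\Lambda$ is the set of \emph{paid} latches. A door is
\emph{open} if all latches incident with it are paid, and \emph{closed} otherwise.
There are two kinds of \emph{moves}.
\begin{description}
\item[Walk.] The agent goes through an open door adjacent to $\rho$ into another room
adjacent to that door.
\item[Switch.] The agent chooses a latch $\lambda$ incident with $\rho$ such that
$\pr(\Pi\cup\{\lambda\})\le\lmt(\lambda)$, and either \emph{pays} it (adds it to
$\Pi$) or \emph{releases} it (removes it from $\Pi$).
\end{description}
The reverse of a move is again a move.

We construct one particular system; see Figure~\ref{fig:ring}. Let $m=n+1$. The rooms
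are $b_1,\dots,b_m$, $c_0,\dots,c_m$, and $r_i,s_i$ for $i\in[n]$. The doors and their
adjacent rooms are
\[
\begin{array}{lll}
 o\colon\ c_m,\,c_0; & & \\
 p_j\colon\ c_{j-1},\,b_j,\text{ and also $r_j$ if $j\le n$};\quad
   & q_j\colon\ b_j,\,c_j & (j\in[m]);\\
 e_i\colon\ b_i,\,r_i,\,s_i; & f_i\colon\ b_i,\,s_i & (i\in[n]).
\end{array}
\]
The cycle $o,c_0,p_1,b_1,q_1,c_1,p_2,\dots,q_m,c_m,o$ is the \emph{ring}, and this
order is \emph{clockwise}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  room/.style={draw,rectangle,minimum size=8mm},
  door/.style={draw,circle,minimum size=8mm,inner sep=0pt},
  latch/.style={line width=1.7pt}]
\node[room] (cp) at (0,0) {$c_{i-1}$};
\node[door] (p) at (2.3,0) {$p_i$};
\node[room] (b) at (5.2,0) {$b_i$};
\node[door] (q) at (7.4,0) {$q_i$};
\node[room] (c) at (9.4,0) {$c_i$};
\node[door] (pn) at (11.4,0) {$p_{i+1}$};
\node[room] (r) at (2.3,1.7) {$r_i$};
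\node[door] (e) at (4.1,2.3) {$e_i$};
\node[room] (s) at (6,2.8) {$s_i$};
\node[door] (f) at (7.2,1.5) {$f_i$};
\draw (p)--(b) (b)--(q) (b)--(e) (b)--(f);
\draw[latch] (cp)--node[below]{$R_{i-1}$}(p);
\draw[latch] (q)--node[below]{$L_i$}(c);
\draw[latch] (c)--node[below]{$R_i$}(pn);
\draw[latch] (p)--node[left]{$x_i$}(r);
\draw[latch] (r)--node[above]{$y_i$}(e);
\draw[latch] (e)--node[above]{$z_i$}(s);
\draw[latch] (s)--node[above right]{$w_i$}(f);
\end{tikzpicture}
\caption{The part of $F$ for item $i$. Squares are rooms, circles are doors, and thick
edges are latches. Clockwise is from left to right.}
\label{fig:ring}
\end{figure}

The rooms $c_j$, $r_i$, and $s_i$ are called \emph{toggles}. Each toggle has two
incident edges, and these edges are the latches. Put
\[
  K=2A+1,\qquad T=(m+1)K+2A,\qquad D=T+1.
\]
The following table names the latches. It also assigns a \emph{base} to each toggle,
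and a \emph{surcharge} and an \emph{allowance} to each latch. Here $i\in[n]$.
\[
\renewcommand{\arraystretch}{1.12}
\begin{array}{cc|cccc}
\text{toggle}&\text{base}&\text{latch}&\text{door}&\text{surcharge}&\text{allowance}\\
\hline
c_0&4D&L_0&o&2D+K&3D+T\\
   &  &R_0&p_1&0&D+T\\ \hline
c_i&D &L_i&q_i&K&D+T-\ell_i\\
   &  &R_i&p_{i+1}&0&D+T-\ell_i\\ \hline
c_m&4D&L_m&q_m&K&D+T\\
   &  &R_m&o&2D&3D+T\\ \hline
r_i&D &x_i&p_i&a_i&D+a_i+u_i\\
   &  &y_i&e_i&0&D+a_i+u_i\\ \hline
s_i&2D&z_i&e_i&a_i&D+a_i+u_i\\
   &  &w_i&f_i&0&D+a_i+u_i
\end{array}
\]
The allowances of $L_0$ and $R_m$ are less than $4D$. All other allowances lie in
$[D,2D)$.

The price of a latch is its surcharge plus the base of its toggle. Let $E$ be $2D$
plus the sum of the bases of all toggles. The limit of a latch is $E$ plus its
allowance. Define the \emph{excess} of a set $\Pi$ by $\ex(\Pi)=\pr(\Pi)-E$, and the
excess of a switch of $\lambda$ as $\ex(\Pi\cup\{\lambda\})$. Thus a switch is legal
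exactly when its excess is at most the allowance of the latch.

A toggle is \emph{double} if both its latches are paid. If $\Pi$ contains a latch of
every toggle, then
\begin{equation}\label{eq:excess}
 \ex(\Pi)=(\text{sum of the bases of double toggles})
          +(\text{sum of the surcharges in }\Pi)-2D.
\end{equation}

For $j\in[m]$ and $X\subseteq[n]$, the \emph{standard state} $\std(j,X)$ has the agent
in $b_j$ and the paid set
\[
 \{R_0,\dots,R_m\}\cup\{x_1,\dots,x_n\}\cup\{w_i\mid i\in X\}\cup\{z_i\mid i\notin X\}.
\]
Its excess is $2A-a(X)$. We shall show that $\tgt X$ is reachable from $\src X$ if and
only if $\std(m,\tgt X)$ is reachable from $\std(m,\src X)$.

\subsection{From steps to moves}\label{sec:complete}

\begin{lemma}\label{lem:complete}
If $\tgt X$ is reachable from $\src X$, then $\std(m,\tgt X)$ is reachable from
$\std(m,\src X)$.
\end{lemma}

\begin{proof}
We prove two claims for $i\in[n]$.
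\begin{enumerate}
\item[(a)] If $a(X)\ge\ell_i$, then $\std(i+1,X)$ and $\std(i,X)$ are reachable from
each other.
\item[(b)] If $i\notin X$ and $a(X\cup\{i\})\le u_i$, then $\std(i,X)$ and
$\std(i,X\cup\{i\})$ are reachable from each other.
\end{enumerate}
These suffice. If a step on item $i$ leads from $X$ to $X'$, then both $a(X)$ and
$a(X')$ are at least $\ell_i\ge\dots\ge\ell_n$. So we can pass from $\std(m,X)$ to
$\std(i,X)$, then to $\std(i,X')$, and then to $\std(m,X')$.

The agent \emph{turns} a toggle with one paid latch by entering through the door of
that latch, releasing it, paying the other latch, and leaving through the other door.
In the sequences below, $L_0$ and $R_m$ both contribute to the excess of a switch only
when one of them is being switched. At all other switches exactly one contributes.
We may therefore omit their surcharges of $2D$ and the term $-2D$
from~\eqref{eq:excess}, and treat their allowances as $D+T$. With this convention, a
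switch that involves no double toggle has excess at most $T<D$, and so is legal.

(a) Start from $\std(i+1,X)$. Enter $c_i$, pay $L_i$ without releasing $R_i$, and go
to $b_i$. Continue counterclockwise, turning
$c_{i-1},\dots,c_0,c_m,\dots,c_{i+1}$, until $b_{i+1}$ is reached. Enter $c_i$ and
release $L_i$. The last two switches, those of $L_{i+1}$ and $L_i$, have excess
\[
 D+(m+1)K+2A-a(X)=D+T-a(X)\le D+T-\ell_i.
\]
They are legal, since the allowance of $L_{i+1}$ is at least that of $L_i$. The
earlier switches have excess at most $D+T-K$, and are legal because $K>A$. Now return
to $b_{i+1}$ and walk clockwise to $b_i$, turning the same toggles back. No toggle is
double during this lap, and it ends in $\std(i,X)$.

(b) Start from $\std(i,X)$. Walk counterclockwise to $b_{i+1}$, turning every $c_j$
with $j\ne i$, and then return clockwise to $b_i$, turning them back. On the way back,
make a detour at each $b_j$ with $j\in[n]\setminus(X\cup\{i\})$. The door $p_j$ is open
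at that time, so the agent can turn $r_j$, then turn $s_j$, and return to $b_j$
through $f_j$. This replaces $x_j,z_j$ by $y_j,w_j$. No toggle is double during this
\emph{preparation}, and it ends with excess $2a_i+a(X)$.

Next, enter $r_i$ through $p_i$ and pay $y_i$. Go through $e_i$ to $s_i$, release
$z_i$, pay $w_i$, and go through $f_i$ to $b_i$. Enter $r_i$ through $p_i$ again,
release $y_i$, and return to $b_i$. Each of these four switches has excess at most
\[
 D+2a_i+a(X)=D+a_i+a(X\cup\{i\})\le D+a_i+u_i,
\]
so they are legal. Their effect is to replace $z_i$ by $w_i$. Finally, run the
preparation backward. This is possible because it uses neither $e_i$ nor $f_i$, and it
ends in $\std(i,X\cup\{i\})$.
\end{proof}

\subsection{From moves to steps}\label{sec:sound}

For the converse, we must control arbitrary sequences of moves. In this subsection,
all states are assumed to be reachable by moves from $\std(m,\src X)$.

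\begin{lemma}\label{lem:inv}
Every state has the following properties.
\begin{description}
\item[\rm(I1)] Every toggle that does not contain the agent has a paid latch.
\item[\rm(I2)] At least one of $L_0$ and $R_m$ is paid.
\item[\rm(I3)] At most one toggle is double, and a double toggle is $c_i$ or $r_i$ for
some $i\in[n]$.
\end{description}
\end{lemma}

\begin{proof}
The agent can leave a toggle only through the door of a paid latch, which gives (I1).
Hence~\eqref{eq:excess} applies to $\Pi\cup\{\lambda\}$ at every switch of a latch
$\lambda$. A switch that made $c_0$ or $c_m$ double would have excess at least $4D$,
so these two toggles are never double.

Suppose that (I2) is first violated by the release of $\lambda\in\{L_0,R_m\}$, and let
$\lambda'$ be the other of these latches. Go back to the state just after the last
release of $\lambda'$, or to the initial state if there was none. In that state,
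$\lambda$ is paid and the agent is outside the toggle of $\lambda$. One door of this
toggle is $o$, which stays closed from then on. The other door stays closed until the
agent enters, since the toggle is not double. Thus the agent cannot enter and release
$\lambda$, a contradiction.

By (I2), the paid surcharges sum to at least $2D$. A switch that makes a toggle double
has allowance less than $2D$. By~\eqref{eq:excess}, the bases of the double toggles
then sum to less than $2D$. This gives (I3).
\end{proof}

We next read off a set of items from any state. The set \emph{stored} by $(\rho,\Pi)$
consists of the items $i$ that satisfy all of the following conditions:
\begin{description}
\item[\rm(S1)] $x_i\in\Pi$ or $\rho=r_i$;
\item[\rm(S2)] $w_i\in\Pi$ or $\rho=s_i$;
\item[\rm(S3)] the door $e_i$ is closed.
\end{description}
The state $\std(j,X)$ stores $X$. Define the \emph{zones} $Z_i=\{b_i,r_i,s_i\}$ for
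$i\in[n]$ and $Z_m=\{b_m\}$. A state is \emph{anchored at $j$} if the agent is in
$Z_j$ and none of $L_0,\dots,L_m$ is paid.

The next lemma enforces the upper ends of the windows.

\begin{lemma}\label{lem:upper}
Suppose that a move changes the stored set from $X$ to $X'$. Then $X$ and $X'$ differ
in exactly one item $i$, we have $a(X\cup\{i\})\le u_i$, and the states before and
after the move are anchored at $i$.
\end{lemma}

\begin{proof}
Fix an item $i$, and first consider a walk. If $e_i$ is open, then (S3) fails both
before and after it. If $e_i$ is closed, then the agent can enter or leave $r_i$ only
when $x_i$ is paid, and $s_i$ only when $w_i$ is paid. So (S1) and (S2) are unaffected.

Next consider a switch in $r_i$. By Lemma~\ref{lem:inv}, exactly one of $z_i,w_i$ is
paid. If it is $w_i$, then (S1)--(S3) hold before and after the switch. If it is
$z_i$, then (S2) fails before and after it.

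The membership of $i$ can therefore change only by a switch in $s_i$, and such a
switch affects no other item. It must change (S3) while (S1) holds. Thus it is a
switch of $z_i$ while both $x_i$ and $y_i$ are paid. By (S1), the latch $x_j$ is also
paid for every $j\in X\setminus\{i\}$. If $t$ of the latches $L_0,\dots,L_m$ are paid,
then~\eqref{eq:excess} and (I2) give
\[
 D+2a_i+a(X\setminus\{i\})+tK\;\le\;\ex(\Pi\cup\{z_i\})\;\le\;D+a_i+u_i.
\]
Hence $a(X\cup\{i\})+tK\le u_i$. Since $K>u_i$, we also have $t=0$.
\end{proof}

The lower ends are enforced when the anchor changes.

\begin{lemma}\label{lem:lower}
Let $1\le i<i'\le m$. Suppose that a state anchored at $i$ and a state anchored at
$i'$ are joined by a sequence of moves in which every state stores $X$. Then
$a(X)\ge\ell_i$.
\end{lemma}

\begin{proof}
Regard each zone as one node. The agent then walks on the cycle
$c_0,Z_1,c_1,\dots,Z_m,c_m,c_0$, whose edges correspond to the doors of the ring. The
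\emph{net count} of an edge in a walk is the number of its clockwise traversals minus
the number of its counterclockwise traversals. In a closed walk, all edges have the
same net count, called the \emph{winding number}.

\smallskip\noindent
\emph{The agent winds around the ring while $c_i$ is double.}
The edges $q_i$ and $q_m$ together separate $Z_i$ from $Z_{i'}$, so their net counts
differ by one. Choose $j\in\{i,m\}$ such that $q_j$ has nonzero net count. This edge is
used only while $L_j$ is paid, and $L_j$ is unpaid at both ends of the sequence. Each
maximal time interval in which $L_j$ is paid begins and ends with the agent in $c_j$.
So one of these intervals has nonzero winding number.

Within that interval, the other edge at $c_j$ has nonzero net count, and it is used
only while $c_j$ is double. Each maximal interval in which $c_j$ is double also begins
and ends with the agent in $c_j$. Hence one such interval $J$ has nonzero winding
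number. By (I3), we have $j=i$, and no other toggle is double during $J$. Reversing
time if necessary, we assume that the winding number of $J$ is negative.

\smallskip\noindent
\emph{At the end of $J$, all of $L_0,\dots,L_m$ are paid.}
Let $k\ne i$. During $J$, exactly one latch of $c_k$ is paid whenever the agent is
outside $c_k$. A clockwise passage through $c_k$ changes this latch from $L_k$ to
$R_k$, and a counterclockwise passage does the opposite. A visit that enters and
leaves through the same door changes nothing. The counterclockwise passages outnumber
the clockwise ones, so $c_k$ ends with only $L_k$ paid.

\smallskip\noindent
\emph{At the end of $J$, all of $x_1,\dots,x_n$ are paid.}
First let $k\in[n]\setminus\{i\}$. The agent visits $Z_k$ during $J$; consider the
last exit from it. The last visit to $c_k$ ends with a walk through $q_k$ into $Z_k$,
because $c_k$ ends with only $L_k$ paid. Hence the last exit from $Z_k$ does not lead
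into $c_k$, and it uses $p_k$. The latch $x_k$ is paid at that time and stays paid.

For $x_i$, consider the last passage through $c_{i-1}$ during $J$. It is
counterclockwise and begins with a walk through $p_i$. At that time $x_i$ is paid, and
$y_i$ is unpaid since $r_i$ is not double. All later exits from $c_{i-1}$ use its other
door, and $p_i$ is closed whenever the agent is outside $c_{i-1}$. So $p_i$ is not used
again during $J$. As $e_i$ is closed, the agent does not enter $r_i$ again, and $x_i$
stays paid.

\smallskip
At the end of $J$, the latch $z_k$ is paid for every $k\notin X$. Otherwise $w_k$ would
be paid by (I1), and $k$ would satisfy (S1)--(S3). The move following $J$ releases
$L_i$ or $R_i$. By~\eqref{eq:excess}, its excess is at least
\[
  D+(m+1)K+A+(A-a(X))=D+T-a(X).
\]
The allowance is $D+T-\ell_i$, and thus $a(X)\ge\ell_i$.
\end{proof}

Triangulating the ring will give the agent additional routes through $o$. To cover
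them, we define a \emph{shortcut} to be a relocation of the agent to an arbitrary room
at a time when $o$ is open.

\begin{lemma}\label{lem:sound}
If $\std(m,\tgt X)$ is reachable from $\std(m,\src X)$ by moves and shortcuts, then
$\tgt X$ is reachable from $\src X$.
\end{lemma}

\begin{proof}
We first eliminate the shortcuts. Consider the first one, and the last switch before
it that opened $o$. This switch took place in $c_0$ or $c_m$. Just after it, every
toggle has a paid latch by (I1), and both $L_0$ and $R_m$ are paid. So the excess is at
least $2D$. There is a next switch, since $o$ is closed in the final state. Only $L_0$
and $R_m$ have allowance at least $2D$, so this next switch closes $o$, and it also
takes place in $c_0$ or $c_m$. Everything between the two switches, including the
shortcut, can be replaced by at most one walk through $o$. Repeating this, we obtain a
sequence of moves only.

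By Lemma~\ref{lem:upper}, each change of the stored set concerns one item. Group these
changes into maximal blocks of consecutive changes that concern the same item. Let
$i_1,\dots,i_k$ be the items of the blocks, and put $i_0=i_{k+1}=m$ and $\ell_m=0$. Let
$X_0=\src X$, and let $X_t$ be the set stored after block $t$, so that $X_k=\tgt X$.
If $k=0$, there is nothing to prove. Otherwise, for each $0\le t\le k$, a state
anchored at $i_t$ is joined to a state anchored at $i_{t+1}\ne i_t$ through states that
store $X_t$. By Lemma~\ref{lem:lower} and the order of the lower bounds,
\[
  a(X_t)\ge\ell_{\min\{i_t,\,i_{t+1}\}}=\max\{\ell_{i_t},\ell_{i_{t+1}}\}.
\]
For $t\in[k]$, the sets $X_{t-1}$ and $X_t$ are equal or differ exactly in $i_t$. In
the latter case, both weights are at least $\ell_{i_t}$ by the inequality above, and at
most $u_{i_t}$ by Lemma~\ref{lem:upper}. So the change is a step.
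\end{proof}

\subsection{Construction of the graph}\label{sec:graph}

\subsubsection{A triangulated skeleton}

For each latch $\lambda=\rho d$, where $\rho$ is a room and $d$ is a door, add to $F$ a
path $\rho,g_\lambda,\lambda,d$ with two new inner vertices. We call $g_\lambda$ the
\emph{gate} of $\lambda$, and we use the name $\lambda$ for the other new vertex too.
Rooms and latch vertices are \emph{bins}. All other vertices, including those added
below, are \emph{connectors}.

The resulting graph has a plane drawing whose outer face is bounded by a cycle through
all vertices. Indeed, start with the ring. For each $i\in[n]$, attach the path
$b_i,e_i,r_i,p_i$ outside the boundary edge $b_ip_i$, and then the path
$b_i,f_i,s_i,e_i$ outside the boundary edge $b_ie_i$. All latches are now boundary
edges, and we attach their paths outside them. Apart from the face inside the ring,
every inner face is a $4$-cycle on which bins and connectors alternate.

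We complete this graph to the \emph{skeleton} $F^*$ as follows.
\begin{enumerate}
\item In each inner face of length four, join the two connectors.
\item Inside the ring, join every two consecutive doors, and join $o$ to all remaining
doors of the ring.
\item For each bin $\beta$, choose a boundary edge at $\beta$ and add a new connector
adjacent to its two ends. Call it the \emph{plug} of $\beta$.
\end{enumerate}
No two bins are adjacent, so the edges chosen in the last step are distinct. Thus
$F^*$ is maximal outerplanar. It also has the following property.
\begin{description}
\item[\rm($*$)] If two connectors are adjacent, then they have a common neighboring
bin or one of them is $o$.
\end{description}

\subsubsection{Replacing bins by paths}

Let $\Rooms$ be the set of rooms and $\gamma$ the number of connectors. Let $W$ be the
maximum of $\pr(\Lambda)$ and all limits. Put
\[
 M=|\Rooms|+|\Lambda|+\gamma+1,\qquad H=2M(W+1),\qquad B=H-MW-|\Rooms|>0.
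\]
For each bin $\beta$ and each adjacent connector $v$, we define a positive
\emph{toll} $t(\beta,v)$ by
\[
 t(\beta,v)=
 \begin{cases}
  M\pr(\lambda) & \text{if $\beta$ is a latch $\lambda$ and $v$ is its door},\\
  H-M\lmt(\lambda)-|\Rooms| & \text{if $\beta$ is a room and $v=g_\lambda$},\\
  H+M & \text{if $v$ is the plug of $\beta$},\\
  1 & \text{otherwise}.
 \end{cases}
\]
The tolls in the second line are at least $B$.

The graph $G$ is obtained from $F^*$ by replacing every bin $\beta$ by a path
$P_\beta$. Let $v_1,\dots,v_k$ be the neighbors of $\beta$ in their order around
$\beta$, where $\beta v_1$ and $\beta v_k$ are the boundary edges. The path $P_\beta$
is the union of consecutive subpaths $S(\beta,v_1),\dots,S(\beta,v_k)$. The subpath
$S(\beta,v_j)$ has $2t(\beta,v_j)-1$ vertices, and for $j<k$ its last vertex is the
first vertex of $S(\beta,v_{j+1})$. We join $v_j$ to every vertex of $S(\beta,v_j)$.
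Edges between connectors are kept.

\begin{lemma}\label{lem:structure}
The graph $G$ is maximal outerplanar, has pathwidth bounded by an absolute constant,
and can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Replace the bins one at a time. The part $v_1,\beta,v_k$ of the outer cycle becomes
$v_1,P_\beta,v_k$. In the triangle $\beta v_jv_{j+1}$, the vertex $\beta$ is replaced
by the common end of $S(\beta,v_j)$ and $S(\beta,v_{j+1})$. Each new face is a triangle
formed by some $v_j$ and an edge of $S(\beta,v_j)$. So the graph stays maximal
outerplanar.

For $0\le j\le m$, let group $j$ consist of the rooms with index $j$ and their latch
vertices. Let $V_j$ consist of $o$ and the connectors adjacent to bins of group $j$.
The size of $V_j$ is bounded by a constant. Every connector other than $o$ lies in one
set $V_j$ or in two consecutive ones. By ($*$), any two adjacent connectors lie in a
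common $V_j$. Go through the groups in order, and through the edges of each path
$P_\beta$ of group $j$ in order. For each edge, form a bag from $V_j$ and the two ends
of the edge. This is a path decomposition of bounded width.

Finally, all tolls are bounded by a polynomial in $n+A$, and the weights are given in
unary.
\end{proof}

\subsection{Simulation by tokens}\label{sec:tokens}

The odd-numbered vertices of $P_\beta$ are its \emph{slots}. Let $C_\beta$ be their
number. Then $P_\beta$ has $2C_\beta-1$ vertices, and $C_\beta\ge H+M$ because of the
plug. Each subpath $S(\beta,v)$ begins and ends at a slot, and contains $t(\beta,v)$
slots.

A \emph{configuration} is an independent set $I$ of $G$ of size
$\sum_\beta C_\beta-H$. It has $h(\beta)=C_\beta-|I\cap V(P_\beta)|\ge0$ \emph{holes}
in the bin $\beta$. The \emph{hole vector} $h$ satisfies
\begin{equation}\label{eq:holes}
 \sum_\beta h(\beta)=H+(\text{number of occupied connectors})\le H+\gamma.
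\end{equation}
A configuration is \emph{clean} if it occupies no connector. Every nonnegative integer
vector with sum $H$ is the hole vector of a clean configuration. We write
$\mathbf 1_\beta$ for the unit vector of $\beta$.

\begin{lemma}\label{lem:toll}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] If a configuration occupies a connector $v$, then
$h(\beta)\ge t(\beta,v)$ for every bin $\beta$ adjacent to $v$. In particular, no plug
is ever occupied.
\item[\rm(ii)] Clean configurations with the same hole vector are reachable from each
other.
\item[\rm(iii)] Let $h$ be the hole vector of a clean configuration, and let
$\beta,\beta'$ be distinct bins adjacent to a connector $v$. Suppose that
$h+\mathbf 1_{\beta'}$ is at least $t(\cdot,v)$ on all bins adjacent to $v$. Then a
clean configuration with hole vector $h+\mathbf 1_{\beta'}-\mathbf 1_\beta$ is
reachable.
\end{enumerate}
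\end{lemma}

\begin{proof}
(i) Deleting $S(\beta,v)$ from $P_\beta$ leaves at most two paths. Each has an even
number of vertices, and together they have $2(C_\beta-t(\beta,v))$ vertices. So they
hold at most $C_\beta-t(\beta,v)$ tokens. The statement on plugs follows
from~\eqref{eq:holes} and $M>\gamma$.

(ii) While no connector is occupied, the tokens of each path can be moved, in order,
onto its first slots.

(iii) Put one token on $v$ and all other tokens on slots not adjacent to $v$, so that
the hole vector is $h+\mathbf 1_{\beta'}$. This is possible by the hypothesis and
because every $C_{\beta''}$ is at least $H+1$. The token on $v$ can slide to a slot of
$S(\beta',v)$, and it can also slide to a slot of $S(\beta,v)$. The results are clean
configurations with hole vectors $h$ and $h+\mathbf 1_{\beta'}-\mathbf 1_\beta$. Now
apply (ii).
\end{proof}

A clean configuration \emph{represents} the state $(\rho,\Pi)$ if
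\begin{itemize}
\item each $\lambda\in\Pi$ has $M\pr(\lambda)$ holes, and the other latches have none;
\item each room other than $\rho$ has one hole; and
\item the room $\rho$ has the remaining $H-M\pr(\Pi)-|\Rooms|+1>B$ holes.
\end{itemize}
Let $\src I$ and $\tgt I$ represent $\std(m,\src X)$ and $\std(m,\tgt X)$,
respectively.

\begin{lemma}\label{lem:slides}
If $\std(m,\tgt X)$ is reachable from $\std(m,\src X)$ by moves, then $\tgt I$ is
reachable from $\src I$ by slides.
\end{lemma}

\begin{proof}
We simulate each move by transferring holes one at a time with
Lemma~\ref{lem:toll}(iii).

For a walk from $\rho$ to $\rho'$ through an open door $d$, transfer all holes but one
from $\rho$ to $\rho'$ through $d$. Throughout, every room has at least one hole, and
every latch $\lambda$ at $d$ has $M\pr(\lambda)$ holes. So all tolls at $d$ are met.

For the payment of a latch $\lambda$ in $\rho$, transfer $M\pr(\lambda)$ holes from
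$\rho$ to $\lambda$ through $g_\lambda$. The only bins adjacent to $g_\lambda$ are
$\rho$ and $\lambda$. We have $t(\lambda,g_\lambda)=1$, and throughout
\[
 h(\rho)\ge H-M\pr(\Pi\cup\{\lambda\})-|\Rooms|+1>t(\rho,g_\lambda),
\]
because the switch is legal. A release is the reverse of a payment.
Lemma~\ref{lem:toll}(ii) completes the proof.
\end{proof}

An arbitrary sequence of slides may scatter the holes and leave tokens on connectors.
We show that this does not help. The reason is that changing a latch needs more than
half of all holes in one room.

\begin{lemma}\label{lem:moves}
If $\tgt I$ is reachable from $\src I$ by slides, then $\std(m,\tgt X)$ is reachable
from $\std(m,\src X)$ by moves and shortcuts.
\end{lemma}

\begin{proof}
For a configuration $I$ with hole vector $h$, define
\[
 \Pi(I)=\{\lambda\in\Lambda\mid h(\lambda)\ge M\pr(\lambda)-1\}.
\]
If $I$ represents $(\rho,\Pi)$, then $\Pi(I)=\Pi$. By Lemma~\ref{lem:toll}(i), a door
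that is closed with respect to $\Pi(I)$ is unoccupied in $I$. Fix a sequence of slides
from $\src I$ to $\tgt I$, and call a slide \emph{critical} if it changes $\Pi(I)$.

\smallskip\noindent
\emph{Critical slides respect the limits.}
A critical slide changes $h(\lambda)$ for exactly one latch $\lambda=\rho d$. It moves
a token between $P_\lambda$ and either $d$ or $g_\lambda$. In the first case,
$h(\lambda)\ge M\pr(\lambda)$ while the token is on $d$, so $\lambda$ belongs to
$\Pi(I)$ both before and after the slide. Hence a critical slide uses $g_\lambda$. It
does not change $h(\rho)$, and so
\begin{equation}\label{eq:head}
 h(\rho)\ge H-M\lmt(\lambda)-|\Rooms|\ge B
\end{equation}
holds both before and after it. Of these two configurations, let $I$ be the one with
$\lambda\in\Pi(I)$. Counting its holes in $\rho$ and in the latches, we obtain
from~\eqref{eq:holes} that
\[
 H+\gamma\ge H-M\lmt(\lambda)-|\Rooms|+M\pr(\Pi(I))-|\Lambda|.
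\]
Thus $M\bigl(\pr(\Pi(I))-\lmt(\lambda)\bigr)\le M-1$, which gives
$\pr(\Pi(I))\le\lmt(\lambda)$. So an agent in $\rho$ can perform the corresponding
switch.

\smallskip\noindent
\emph{The agent can travel between the switches.}
The critical slides cut the sequence into stretches. In each stretch, $\Pi(I)$ has a
constant value $\Pi$. Fix a stretch. Let $\rho$ and $\rho'$ be the rooms of the latches
changed just before and just after it. For the first stretch take $\rho=b_m$, and for
the last take $\rho'=b_m$. By~\eqref{eq:head} and the choice of $\src I$ and $\tgt I$,
we have $h(\rho)\ge B$ at the start of the stretch and $h(\rho')\ge B$ at its end. It
remains to bring the agent from $\rho$ to $\rho'$ with the paid set $\Pi$.

If $o$ is open, we use a shortcut. Suppose that $o$ is closed. Delete all closed doors
from $F^*$, and let $U$ be the component containing $\rho$. The agent can walk from
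$\rho$ to every room of $U$. Indeed, by ($*$), the edges between connectors can be
deleted without disconnecting $U$. The plugs are then leaves, and any route
$\rho'',g_\lambda,\lambda,d$ can be replaced by the edge $\rho''d$ of $F$.

No closed door is occupied during the stretch. Hence the total number of tokens on the
paths and connectors belonging to $U$ is constant. The number of holes in the bins of
$U$ can therefore drop by at most $\gamma$, and it is at least $B-\gamma$ at the end of
the stretch. If $\rho'$ were outside $U$, then~\eqref{eq:holes} would give
$2B-\gamma\le H+\gamma$. This rearranges to
\[
 H\le 2MW+2(|\Rooms|+\gamma)<2M(W+1)=H,
\]
a contradiction. So $\rho'$ is in $U$, and the agent can walk there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tgt X$ is reachable from $\src X$, then $(G,\src I,\tgt I)$ is a yes-instance by
Lemmas~\ref{lem:complete} and~\ref{lem:slides}. The converse follows from
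Lemmas~\ref{lem:moves} and~\ref{lem:sound}. By Lemma~\ref{lem:structure}, this is a
polynomial-time reduction to the required class of graphs. Theorem~\ref{thm:window}
gives PSPACE-hardness, and the problem is in PSPACE.
\end{proof}

\subsection{Consequences}

\begin{corollary}
On chordal graphs of clique number at most $\omega$, \textsc{Token Sliding} is solvable
in linear time if $\omega\le2$ and is PSPACE-complete if $\omega\ge3$.
\end{corollary}

\begin{proof}
A chordal graph without triangles is a forest, and the linear-time algorithm
of~\cite{DDF15} applies to each of its trees. The second statement follows from
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
\textsc{Directed Token Sliding} is PSPACE-complete on digraphs whose underlying graph
is maximal outerplanar. It is also PSPACE-complete on oriented graphs whose underlying
graph is chordal and has treewidth at most five.
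\end{corollary}

\begin{proof}
For the first statement, replace every edge in Theorem~\ref{thm:main} by two opposite
arcs. For the second, apply the reduction of Ito et
al.~\cite[Theorem~3.1 of the arXiv version]{IIK22}. It turns an instance of
\textsc{Token Sliding} into an equivalent instance on an oriented graph, whose
underlying graph arises by replacing each vertex by two adjacent twins. This operation
preserves chordality and doubles the clique number. A chordal graph of clique number
six has treewidth five.
\end{proof}

\end{document}
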